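\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\allowdisplaybreaks

\def\s{{\mathbb S}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathcal P}}
\def\D{{\mathcal D}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\ZZ{{\mathcal Z}}
\def\f{\frac{n}{2}}
\def\st{\stackrel{\text{def}}{=}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\FP}{\operatorname{FP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Determinants and isospectral sets in all dimensions]
{Scattering operators, extremal determinants and isospectral sets in all
dimensions}
\author{Claude}
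\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the two-sphere, the round metric maximizes the determinant of the
Laplacian, and isospectral sets are compact. We extend both results to
conformal classes in arbitrarily high dimensions, for the scattering
operators $\PP_{2\gamma}$ which interpolate the GJMS-operators. In every even
dimension and for all sufficiently small $\gamma>0$, the round metrics are the
only global extremals of $\det\PP_{2\gamma}$ at fixed volume in their conformal
class, with the sign predicted by Branson for the conformal Laplacian. In every
dimension and for all $0<\gamma<1$, isospectral sets in that class are compact
in the smooth topology modulo conformal diffeomorphisms. Compactness also holds
on a large class of Kleinian manifolds and, under one integral bound, on
general closed manifolds. In addition, we express the critical $Q$-curvature of
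a locally conformally flat metric as an explicit linear combination of heat
kernel coefficients of GJMS-operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the main results}\label{intro}

Two theorems stand at the beginning of the conformal geometry of spectral
invariants. The round metric maximizes the determinant of the Laplacian among
the metrics of the same area on $\s^2$ (\cite{On}, \cite{OPSa}), and
isospectral sets of closed surfaces are compact \cite{OPSb}. Much of the theory
of $Q$-curvature grew out of the attempt to extend these results to conformal
classes in higher dimensions.

That attempt has succeeded in low dimensions. Branson conjectured that on an
even-dimensional sphere the round metric minimizes $(-1)^{n/2}\det(-P_2)$ at
fixed volume in its conformal class, where $P_2$ is the conformal Laplacian
(see \cite{B97}). This was proved for $n=4$ in \cite{BCY} and for $n=6$ in
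\cite{B95}. Isospectral sets in a conformal class are compact in dimension three
(\cite{BPY}, \cite{CY90}), where the restriction to a conformal class was
recently removed \cite{LWZ}. Under additional hypotheses they are compact in
dimension four \cite{BCY}. All of these proofs start from explicit formulas for
heat kernel coefficients of weight at least $n$, and such formulas become
unmanageable as $n$ grows. Morpurgo \cite{M} found sharp inequalities for zeta
functions in all dimensions, but they do not reach the point $s=0$.

Juhl \cite{J} proposed to approach the heat kernel coefficients of $P_2$ by
embedding $P_2$ into a family $\mathcal H(r;g)$ which is built from a
Poincar\'e-Einstein metric. He also asked for a general principle which links
heat kernel coefficients of conformally covariant operators with
$Q$-curvatures. We adopt the idea of such an embedding, but we use the {\em
order} of the operator as the parameter.

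Let $(M^n,[g])$ be the conformal infinity of a Poincar\'e-Einstein metric $g_+$.
The equation $-\Delta_{g_+}U=(n^2/4-\gamma^2)U$ defines the scattering operator,
or fractional GJMS-operator, $\PP_{2\gamma}(g)$ \cite{GZ}.\footnote{As in
\cite{J}, the Laplacian $\Delta$ is non-positive. By Proposition 2.1 of
\cite{J}, the eigenvalue equation is conjugate near $M$ to
$(\partial_r^2-(\gamma^2-\frac14)r^{-2}+\mathcal H(r;g))V=0$.} We normalize it to
have the principal symbol $|\xi|_g^{2\gamma}$. It satisfies
\begin{equation}\label{cov}
e^{(\f+\gamma)\varphi}\PP_{2\gamma}(e^{2\varphi}g)
=\PP_{2\gamma}(g)e^{(\f-\gamma)\varphi},
\end{equation}
and $\PP_{2k}=(-1)^kP_{2k}$ for the GJMS-operators $P_{2k}=\Delta^k+\cdots$. The
determinants of these operators appear in the AdS/CFT-duality for double-trace
deformations, where $0<\gamma<1$ is the physical range (see \cite{D}). On the
round sphere $(\s^n,g_0)$ we take for $g_+$ the hyperbolic metric. Then
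$\PP_{2\gamma}(g_0)$ acts on spherical harmonics of degree $l$ by
\begin{equation}\label{eigen}
\Gamma(l+n/2+\gamma)/\Gamma(l+n/2-\gamma).
\end{equation}

Our first main result concerns the zeta-regularized determinant.

\begin{thm}[\bf Global extremals of the determinant]\label{A}
For every even $n\ge2$ there is $\gamma_n>0$ with the following property. If
$0<\gamma<\gamma_n$ and $g$ is a metric on $\s^n$ which is conformal to $g_0$
and has the same volume, then
$$
(-1)^{\f}\det\PP_{2\gamma}(g)\ge(-1)^{\f}\det\PP_{2\gamma}(g_0).
$$
Equality holds iff $g=\kappa^*(g_0)$ for a conformal diffeomorphism $\kappa$.
\end{thm}

The constant $\gamma_n$ does not depend on $g$, and $g$ is subject to no
curvature or smallness condition. To our knowledge, no global extremal theorem
for the determinant of a conformally covariant operator has appeared in any even
dimension $n\ge8$.

For a {\em fixed} metric $e^{2\varphi}g_0$, the logarithm of the ratio of the
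two determinants is a polynomial in $\gamma$. Its lowest term turns out to be a
multiple of the functional in Beckner's inequality \cite{Be}. The difficulty is
that the higher terms grow faster in $\varphi$. We overcome it by summing all
terms which are of leading order when $\gamma\varphi$ is kept fixed. The sum is
an average over $\tau$ of the squared Sobolev norms of the functions
$e^{2i\tau\gamma\varphi}$, and it dominates all other non-linear terms.

The polynomial dependence on $\gamma$ also answers Juhl's question for the
critical $Q$-curvature $Q_n$ of locally conformally flat metrics. Let
$(4\pi)^{-n/2}a_n(P_{2k})$ be the constant term in the small time expansion of
the kernel of $\exp(-t\PP_{2k})$ on the diagonal.

\begin{thm}[\bf Heat kernel formula for $Q$-curvature]\label{Q}
For every locally conformally flat metric in dimension $n=2N$, we have the
pointwise identity
\begin{equation}\label{Q-form}
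Q_n=3N\cdot N!\sum_{k=1}^N\frac{(-1)^{N-k}}{k^2}\binom{n}{N+k}a_n(P_{2k}).
\end{equation}
\end{thm}

For instance, $Q_2=3a_2(P_2)$ and $Q_4=3a_4(P_4)-48a_4(P_2)$. As a consequence,
an explicit product of powers of determinants of GJMS-operators obeys a Polyakov
formula which consists of the $Q$-curvature term alone (Corollary
\ref{product}).

We next state the compactness results. Here $\gamma$ need not be small and $n$
need not be even. Spectra are counted with multiplicities.

\begin{thm}[\bf Isospectral sets on spheres]\label{B}
Let $n\ge2$ and $0<\gamma<1$. Let $g_j$ be metrics on $\s^n$ which are conformal
to $g_0$ and for which the operators $\PP_{2\gamma}(g_j)$ have the same
spectrum. Then there are conformal diffeomorphisms $\kappa_j$ such that a
subsequence of $\kappa_j^*(g_j)$ converges in $C^\infty$ to a Riemannian metric.
\end{thm}

The case $\gamma=1/2$ is the conformal Steklov problem
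$$
\Delta U=0,\qquad \partial_\nu U+\tfrac{n-1}{2}U=\lambda e^{\varphi}U
$$
on the unit ball of $\R^{n+1}$. For $n=1$ its isospectral sets were studied by
Edward \cite{E}, and their compactness was proved by Jollivet and Sharafutdinov
\cite{JS}. Jin and Wang \cite{JW} extended that result to all planar domains.

For other conformal classes we have the following result. The notion of an even
operator, and the operator $\PP_{2\gamma}$ of a Kleinian manifold, are recalled
in Section \ref{basics}.

\begin{thm}[\bf Isospectral sets in other conformal classes]\label{C}
Let $(M^n,g)$ be closed, $n\ge2$ and $0<\gamma<1$. Let $A$ be a self-adjoint
classical pseudo-differential operator with principal symbol
$|\xi|_g^{2\gamma}$. If $n+4\gamma$ is an odd integer, assume that $A$ is even.
Let $\mathcal I$ be the set of all $\varphi\in C^\infty(M,\R)$ for which
$e^{-\gamma\varphi}Ae^{-\gamma\varphi}$ has a given spectrum.
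\begin{itemize}
\item[(i)] For every $C$, the set
$\{\varphi\in\mathcal I\,|\,\int_Me^{-2\gamma\varphi}dv_g\le C\}$ is compact in
$C^\infty(M)$.
\item[(ii)] Let $M=\Gamma\backslash\Omega$ be a Kleinian manifold, where
$\Gamma$ is non-trivial and has critical exponent less than $n/2+\gamma$. Let
$A=\PP_{2\gamma}(g)$, with $\gamma\ne1/2$ if $n$ is odd. Then $\mathcal I$ itself
is compact.
\end{itemize}
\end{thm}

By \eqref{cov}, $\PP_{2\gamma}(e^{2\varphi}g)$ is unitarily equivalent to
$e^{-\gamma\varphi}\PP_{2\gamma}(g)e^{-\gamma\varphi}$. Thus $\mathcal I$ is an
isospectral set in a conformal class. By \cite{SY}, the manifolds in Theorem
\ref{B} and Theorem \ref{C}/(ii) include all closed connected locally
conformally flat manifolds of positive scalar curvature.

The idea of using zeta values at negative integers is taken from \cite{E} and
\cite{JS}; see \cite{WY} for the use of residues of the Dirichlet-to-Neumann
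operator in rigidity questions. The point in dimension $n$ is that the zeta
function at $s=-2$ defines a {\em quadratic form} in $e^{-2\gamma\varphi}$ of
order $n+4\gamma$. This single invariant controls enough derivatives in every
dimension.

We stress the limits of these results. They do not decide Branson's conjecture
or the compactness problem for the conformal Laplacian itself ($\gamma=1$). We
obtain no explicit value of $\gamma_n$, and we cannot remove the integral bound
in Theorem \ref{C}/(i) in general.

The paper is arranged as follows. Section \ref{basics} collects the background.
In Sections \ref{variation} and \ref{quadratic} we expand the determinant and
sum its leading terms. Section \ref{energy} contains two estimates for the
resulting functional. Theorems \ref{A} and \ref{Q} are proved in Sections
\ref{proof-A} and \ref{proof-Q}. Section \ref{zeta} relates zeta values to
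Sobolev norms, and Section \ref{proof-B} contains the proofs of Theorems \ref{B}
and \ref{C}. These two sections depend only on Section \ref{basics}. Section
\ref{open} lists consequences and questions.

\section{Scattering operators and regularized traces}\label{basics}

From now on we write $m=2\gamma$. All operators act on functions on a closed
manifold.

A classical operator with symbol $t\sim\sum_{j\ge0}t_{d-j}$ is called {\em even}
if $t_{d-j}(x,-\xi)=(-1)^jt_{d-j}(x,\xi)$ for all $j$. This property does not
depend on coordinates, and it is preserved by products and complex powers.
Differential operators of even order are even.

If $g_+$ has a smooth conformal compactification, $0<\gamma<1$ and
$n^2/4-\gamma^2$ is not an $L^2$-eigenvalue of $-\Delta_{g_+}$, then $\PP_m(g)$
is classical and self-adjoint (\cite{JSB}, \cite{GZ}). On the sphere we set
$A_m=\PP_m(g_0)$ and $B=(-\Delta+(n-1)^2/4)^{1/2}$. Stirling's series applied to
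\eqref{eigen} gives
\begin{equation}\label{stirling}
\Lambda_m\st\frac1m\log A_m\sim\log B+\sum_{j\ge1}p_j(m)B^{-2j}
\end{equation}
with even polynomials $p_j$ of degree $2j$. In particular, $A_m$ is even. In
stereographic coordinates, $A_m$ is obtained from $(-\Delta_{\R^n})^{m/2}$ by the
rule \eqref{cov}. For $0<m<2$, its kernel off the diagonal is
$c|x-y|^{-n-m}$ with $c\ne0$.

A Kleinian manifold is a quotient $\Gamma\backslash\Omega$, where a group
$\Gamma$ of conformal diffeomorphisms of $\s^n$ acts freely, properly
discontinuously and cocompactly on an open set $\Omega$. A metric $g$ in its
conformal class lifts to $e^{2\psi}g_0$. The kernel
\begin{equation}\label{images}
k(x,y)=c\,e^{-\frac{n+m}{2}(\psi(x)+\psi(y))}|x-y|^{-n-m}
\end{equation}
is invariant under the diagonal action of $\Gamma$. If the critical exponent is
less than $(n+m)/2$, then $\PP_m(g)$ is the operator with kernel
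$\sum_{\kappa\in\Gamma}k(x,\kappa y)$. Here the singular term is interpreted as
on the sphere, and the other terms converge locally in $C^\infty$. This operator
is even. For convex cocompact hyperbolic manifolds, it is the scattering
operator.

We shall use three standard facts.

\smallskip\noindent
{\bf (T1)} (\cite{KV}, \cite{Gr}, \cite{PS}) Let $T$ be classical of order $d$.
The residue $\res T=(2\pi)^{-n}\int\!\int_{|\xi|=1}t_{-n}$ is a trace. Suppose
that $d\notin\Z$, or that $T$ is even and $n+d$ is odd. Then $t_{-n}$ is absent
or odd in $\xi$. Hence the finite part integral $\FP\int t\,d\xi$ transforms like
an ordinary integral under linear substitutions. The canonical trace
$\TR T=(2\pi)^{-n}\int\FP\int t\,d\xi\,dx$ is well-defined and cyclic on these
two classes. Let $H$ be positive and elliptic of order $m>0$, and even if $T$ is
in the second class. Then $\Tr(TH^{-s})$ is regular at $s=0$ with value $\TR T$.
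For arbitrary classical $T$, its residue at $s=0$ is $\res(T)/m$.

\smallskip\noindent
{\bf (T2)} (\cite{Ok}, \cite{PS}) Let $H$ be classical of order $m>0$ with
positive principal symbol and positive spectrum. For classical $T$, the
commutator $[\log H,T]$ is classical and has residue zero. For a function $\psi$,
\begin{equation}\label{local-zeta}
\Tr(\psi H^{-s})|_{s=0}=-\frac1m\res(\psi\log H).
\end{equation}
The left-hand side does not change if $H$ is replaced by $e^{tf}He^{-tf}$ for a
function $f$. Together with the trace property, this shows that
\begin{equation}\label{vanish}
\res(\psi[f,T])=0\quad\text{if $T$ is classical or $T=\log H$.}
\end{equation}

\noindent
{\bf (T3)} (\cite{Ok}) For $H$ as in (T2) and a real function $f$, the operator
$\log(e^fH)$ is given asymptotically by the Campbell-Hausdorff series in $f$ and
$\log H$. An iterated commutator with $j\ge2$ entries is classical of order at
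most $1-j$.

\smallskip
On $\s^n$, let $d\omega$ be the normalized round measure and
$\bar f=\int f\,d\omega$. Let $f_l$ be the component of $f$ of degree $l$. For a
conformal diffeomorphism $\kappa$, define $\phi_\kappa$ by
$\kappa^*(g_0)=e^{2\phi_\kappa}g_0$. The following lemma is an instance of the
spectrum generating method of \cite{BOO}.

\begin{lemm}\label{forms}
Let $0\le m<2$. A continuous symmetric bilinear form on $C^\infty(\s^n)$ which is
invariant under all maps $f\mapsto e^{-m\phi_\kappa}f\circ\kappa$ is a multiple
of
$$
\sum_{l\ge0}\mu_l\int f_lh_l\,d\omega,\qquad
\mu_l=\frac{\Gamma(l+n+m)}{\Gamma(l-m)}.
$$
\end{lemm}

\begin{proof}
By rotation invariance, the form is diagonal with some multipliers $b_l$. The
operators
\begin{equation}\label{generator}
f\mapsto(dx_i,df)+mx_if=\tfrac12[\Delta,x_i]f+(\tfrac n2+m)x_if
\end{equation}
are infinitesimal generators of the action. They act as $(m-l)x_i$ from degree
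$l$ to degree $l+1$, and as $(l+n+m)x_i$ from degree $l+1$ to degree $l$. Hence
$(l-m)b_{l+1}=(l+n+m)b_l$. This recursion determines all $b_l$ from $b_2$, and
the $\mu_l$ solve it.
\end{proof}

\section{Conformal variation}\label{variation}

Throughout Sections \ref{variation}--\ref{proof-Q}, the dimension is $n=2N$. For
real $\varphi,\psi\in C^\infty(\s^n)$ and $0<m<n$, we set
$$
F_m(\varphi)\st\log\frac{\det\PP_m(e^{2\varphi}g_0)}{\det\PP_m(g_0)},\qquad
G_m(\varphi;\psi)\st\res(\psi\log(e^{-m\varphi}A_m)).
$$
We also define $G_n$, by adding to $A_n$ the projection onto its kernel. This
does not change symbols.

The operator $H=e^{-m\varphi}A_m$ is conjugate to $\PP_m(e^{2\varphi}g_0)$ by a
function. The derivative of $\Tr H^{-s}$ in the direction $\psi$ is
$ms\Tr(\psi H^{-s})$. Hence \eqref{local-zeta} gives
\begin{equation}\label{polyakov}
(d/d\varepsilon)|_0F_m(\varphi+\varepsilon\psi)=G_m(\varphi;\psi),\qquad
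F_m(\varphi)=\int_0^1G_m(t\varphi;\varphi)\,dt.
\end{equation}
For variational formulas of this type see \cite{PR}.

\begin{lemm}\label{poly}
$G_m(\varphi;\psi)$ is an odd polynomial in $m$ of degree at most $n+1$. Its
coefficients are polynomial in $\varphi$.
\end{lemm}

\begin{proof}
Apply (T3) to $-m\varphi$ and $m\Lambda_m$, and insert \eqref{stirling}. Consider
a commutator with $j$ entries in which the polynomials from \eqref{stirling}
have total degree $2i$. It has degree $j+2i$ in $m$ and order at most $1-j-2i$.
So it contributes to the residue only if $j+2i\le n+1$.

The Campbell-Hausdorff series $\mathrm{CH}$ satisfies
$\mathrm{CH}(-X,-Y)=-e^{-\ad X}\mathrm{CH}(X,Y)$. The symbol of $\Lambda_m$ is
even in $m$, and by \eqref{vanish} the factor $e^{-\ad X}$ has no effect on the
residue when $X$ is a function. Hence the polynomial is odd.
\end{proof}

\section{The quadratic commutator term}\label{quadratic}

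We now keep $u=m\varphi$ fixed and sort the Campbell-Hausdorff series by the
number of entries $\Lambda=\Lambda_m$. Put $X=-u$ and
$$
Y=\mathrm{CH}(tX,\mu\Lambda)=tX+\mu Y_1+\mu^2Y_2+\cdots.
$$
Modulo operators of order less than $-n$, all series in this section are finite.
The following identity is the key to Theorem \ref{A}. Let
$$
q_m(f_1,f_2)\st\res([f_1,\Lambda_m][f_2,\Lambda_m]),\qquad
d\nu(\tau)\st\frac{6\pi\,d\tau}{\sinh^2\pi\tau}\quad(\tau>0).
$$
Note that $\int\tau^2d\nu=1$.

\begin{prop}\label{key} We have
$$
\int_0^1\res(uY_2)\,dt=\frac1{24}\int_0^\infty
q_m(e^{i\tau u},e^{-i\tau u})\,d\nu(\tau).
$$
\end{prop}

\begin{proof}
Let $L=\ad X$ and $S=[X,\Lambda]$. By (T1) and (T2), the operators $L$,
$\ad\Lambda$ and $\ad Y$ are skew for the symmetric pairing $\res(T_1T_2)$ of
classical operators. Put
$$
h(x)=\frac x2\coth\frac x2,\qquad
b(x)=\frac{x}{1-e^{-x}}=\frac x2+h(x)=\sum_{k\ge0}b_kx^k.
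$$
The derivative of the exponential map gives $\partial_\mu Y=b(\ad Y)\Lambda$. In
particular,
$$
Y_1-\Lambda=\frac{b(tL)-1}{L}S,\qquad LY_1=b(tL)S.
$$
Now $2\res(XY_2)$ is the coefficient of $\mu$ in
$\sum_{k\ge1}b_k\res(X(\ad Y)^k\Lambda)$. The term $k=1$ contributes
$$
\tfrac12\res(X[Y_1-\Lambda,\Lambda])=-\tfrac12\res(S(Y_1-\Lambda)).
$$
For $k\ge2$ we have $\res(X(\ad Y)^k\Lambda)=\res([X,Y](\ad Y)^{k-1}\Lambda)$, and
the coefficient of $\mu$ is $t\res(b(tL)S\cdot(tL)^{k-2}S)$. Therefore
$$
2\res(XY_2)=t\res(S\cdot f(tL)S),\qquad
f(x)=b(-x)\frac{h(x)-1}{x^2}-\frac{b(x)-1}{2x}.
$$
Since $L$ is skew, only the even part of $f$ matters. In view of
$xh'=h-h^2+x^2/4$, that part is $h(h-1)/x^2-1/4=-h'(x)/x$. Integration in $t$
yields
\begin{equation}\label{half}
\int_0^1\res(uY_2)\,dt=\frac12\res\Big(S\cdot\frac{h(L)-1}{L^2}S\Big).
\end{equation}

Next, let $S_\tau=L^{-1}(e^{i\tau L}-1)S$. Then
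$[e^{i\tau X},\Lambda]=S_\tau e^{i\tau X}$ and
$[e^{-i\tau X},\Lambda]=-e^{-i\tau X}S_\tau$. Hence
$$
q_m(e^{i\tau u},e^{-i\tau u})=-\res(S_\tau^2)
=\res\Big(S\cdot\frac{2-2\cos\tau L}{L^2}S\Big).
$$
We compare this with \eqref{half} by means of the classical integral
$h(x)-1=\frac1{12}\int_0^\infty(2-2\cos\tau x)\,d\nu(\tau)$, read as an identity
of power series.
\end{proof}

Let $P=A_n=\prod_{k=0}^{N-1}(-\Delta+k(n-1-k))$ be the critical GJMS-operator of
$g_0$, taken with the positive sign. We set
$$
\|f\|^2\st(Pf,f)_{L^2(d\omega)},\qquad
c_n\st(-1)^N\frac{2(N-1)!}{(4\pi)^Nn!}.
$$
The next result is close to the construction of critical GJMS-operators from
residues of commutators by Connes \cite{C} and Ugalde \cite{U}.

\begin{lemm}\label{q0} $q_0(f_1,f_2)=c_n\int_{\s^n}f_1Pf_2\,dv_{g_0}$.
\end{lemm}

\begin{proof}
Here $\Lambda_0=(d/dm)|_0A_m$. Let $Uf=e^{n\phi_\kappa/2}f\circ\kappa$. By
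\eqref{cov}, $UA_mU^{-1}=e^{-m\phi_\kappa/2}A_me^{-m\phi_\kappa/2}$. Hence
$U\Lambda_0U^{-1}=\Lambda_0-\phi_\kappa$, and $q_0$ is invariant under
$f\mapsto f\circ\kappa$. Lemma \ref{forms} gives the assertion up to a constant
factor.

That factor is read off from the terms with $n$ derivatives on $f_1$ and $f_2$.
For these we may replace $\Lambda_0$ by the Fourier multiplier $\log|\xi|$. Take
$f_1=e^{ix\cdot e}$ and $f_2=e^{-ix\cdot e}$ with $|e|=1$. We find that the factor
is the coefficient of $\varepsilon^n$ in
$$
-(2\pi)^{-n}\int_{\s^{n-1}}\log^2|\theta+\varepsilon e|\,d\theta.
$$
By Pizzetti's mean value formula and $\Delta|x|^{2z}=4z(z+N-1)|x|^{2z-2}$, the
coefficient of $\varepsilon^n$ in the mean of $|\theta+\varepsilon e|^{2z}$ is
$$
\frac{(N-1)!}{N!(n-1)!}\prod_{j=0}^{N-1}(z^2-j^2).
$$
Half the coefficient of $z^2$, multiplied by
$-(2\pi)^{-n}\vol(\s^{n-1})=-2/((4\pi)^N(N-1)!)$, equals $c_n$.
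\end{proof}

These results lead to the {\em energy}
\begin{equation}\label{E}
E(u)\st\int_0^\infty\|e^{i\tau u}\|^2\,d\nu(\tau).
\end{equation}
By a {\em monomial} we mean an integral
$\int a(x)\,\partial^{\alpha_1}u\cdots\partial^{\alpha_r}u\,dx$ in a chart, with
$a\in C_c^\infty$, $r\ge2$, all $|\alpha_i|\ge1$ and $\sum|\alpha_i|\le n$.

\begin{prop}\label{expansion}
Let $c_n'=c_n\vol(\s^n)/24$ and $\rho(m)=\res\Lambda_m$. For $0<m\le1$,
$$
F_m(\varphi)=m\rho(m)\bar\varphi+c_n'\,mE(m\varphi)+m^2R_m(m\varphi).
$$
Here $R_m$ is a finite sum of monomials whose coefficients are bounded in
$C^\infty$, uniformly in $m$.
\end{prop}

\begin{proof}
By \eqref{polyakov} and (T3),
$F_m(\varphi)=\sum_{j\ge1}m^{j-1}\int_0^1\res(uY_j)\,dt$. By \eqref{vanish} and
rotation invariance, $\res(uY_1)=\res(u\Lambda)=\rho(m)\bar u$.

For $j\ge2$, the operator $Y_j$ is a linear combination of terms $[u,T]$ and
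$[\Lambda,T]$, where $T$ is an iterated commutator which involves $u$. The first
kind does not contribute, and $\res(u[\Lambda,T])=\res([u,\Lambda]T)$. The
symbols of $[u,\Lambda]$ and $T$ are polynomials without constant term in the
derivatives of $u$ of positive order. Each derivative of $u$ lowers the degree of
homogeneity by one. Hence $\res(uY_j)$ is a sum of monomials, and its
coefficients are even polynomials in $m$ by \eqref{stirling}.

For $j=2$ we may therefore replace $\Lambda_m$ by $\Lambda_0$, with an error of
$m^2$ times a sum of monomials. Then Proposition \ref{key} and Lemma \ref{q0}
identify this term.
\end{proof}

\section{Two estimates for the energy}\label{energy}

In this section and the next, constants depend only on $n$ unless indicated
otherwise, and $u$ is smooth and real. We write $v_k=|\nabla^ku|$.

We have $P=\sum_{j=1}^Ne_j(-\Delta)^j$ with $e_j>0$ and $e_N=1$. Let $\D$ be the
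vector-valued differential operator with the components
$e_j^{1/2}\Delta^{j/2}$ for even $j$ and $e_j^{1/2}d\Delta^{(j-1)/2}$ for odd
$j$. Then $P=\D^*\D$. The chain rule gives
$$
e^{-i\tau u}\D e^{i\tau u}=\sum_{r=1}^N(i\tau)^r\B_r,\qquad
\B_1=\D u,\qquad|\B_N|=v_1^N.
$$
Here $\B_r$ is homogeneous of degree $r$ in $u$. It is bounded by a sum of
products $Cv_{k_1}\cdots v_{k_r}$ with $k_i\ge1$ and $\sum k_i\le N$. Thus
\begin{equation}\label{density}
E(u)=\int\mathsf e^2\,d\omega,\qquad
\mathsf e^2=\int_0^\infty\Big|\sum_{r=1}^N(i\tau)^r\B_r\Big|^2d\nu(\tau).
\end{equation}

\begin{lemm}\label{coercive}
We have $\sum_{k=1}^N\int(v_k^2+v_k^{n/k})\,d\omega\le CE(u)$. Moreover,
$|R_m(u)|\le CE(u)$.
\end{lemm}

\begin{proof}
The functions $\tau,\dots,\tau^N$ are linearly independent in $L^2(d\nu)$. Hence
$\sum_r|\B_r|^2\le C\mathsf e^2$, and so $\|u\|^2+\int v_1^n\,d\omega\le CE(u)$.
Since $P$ is elliptic and its kernel consists of the constants, all integrals
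$\int v_k^2$ are bounded by $CE(u)$. For $1<k<N$ we use the Gagliardo-Nirenberg
inequality
$$
\|v_k\|_{L^{n/k}}\le C\|du\|_{H^{N-1}}^{\vartheta}\|du\|_{L^n}^{1-\vartheta},
\qquad\vartheta=\frac{k-1}{N-1}.
$$
As $\vartheta/2+(1-\vartheta)/n=k/n$, the first assertion follows.

If a factor in a monomial has order greater than $N$, then the other factors have
total order less than $N$. By repeated partial integration, we may therefore
assume that all orders are at most $N$. Consider a product
$v_{k_1}\cdots v_{k_r}$ which arises in this way. Since $\sum k_i/n\le1\le r/2$,
there are exponents $p_i\in[2,n/k_i]$ with $\sum1/p_i=1$. By Young's inequality,
the product is at most $\sum v_{k_i}^{p_i}\le\sum(v_{k_i}^2+v_{k_i}^{n/k_i})$.
\end{proof}

The constant in $\|u\|^2\le CE(u)$ is not good enough for Theorem \ref{A}. The
next lemma recovers the sharp constant, up to an arbitrarily small loss, at the
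cost of a bounded function.

\begin{lemm}\label{split}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that each $u$ can be
written as $u=u'+u''$ with $\int u''d\omega=0$ and
$$
\|u'\|\le(1+\varepsilon)E(u)^{1/2},\qquad
\|u''\|_{L^\infty}\le C_\varepsilon E(u).
$$
Moreover, $\|u\|^2\le(1+o(1))E(u)$ as $E(u)\to0$.
\end{lemm}

\begin{proof}
For $N=1$ we have $E(u)=\|u\|^2$. Let $N\ge2$, $\theta=N/(N-1)$ and $E=E(u)$. We
use the triangle inequality in $L^2(d\nu)$, followed by Young's inequality with
exponents in $[\theta,N/k_i]$. This gives
\begin{equation}\label{pointwise}
|\D u|\le\mathsf e+C\sum_{r\ge2}|\B_r|
\le\mathsf e+C\sum_{k=1}^{N-1}(v_k^\theta+v_k^{N/k}).
\end{equation}
By Sobolev's inequality and Lemma \ref{coercive},
$\|v_k\|_{L^{n/k}}\le CE^{1/2}$. So the last sum has $L^2$-norm
$O(E^{\theta/2})$ as $E\to0$, which proves the second assertion.

For the first one, let $If(x)=\int\mathrm{dist}(x,y)^{-N}f(y)\,d\omega(y)$. We
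claim that there are $f',f''\ge0$ with
\begin{equation}\label{claim}
|\D u|\le\mathsf e+f'+f'',\qquad\|f'\|_{L^2}\le\varepsilon E^{1/2},\qquad
\sup If''\le C_\varepsilon E.
\end{equation}
Fix $k<N$, and write $v=v_k$ and $p=n/k>2$. For $\eta>0$ we have
$v^\theta\le\eta^{\theta-1}v+\eta^{\theta-p/2}v^{p/2}$. For small $\eta$, the
first summand can be put into $f'$. It remains to split $v^{p/2}$.

For $j\in\Z$, let $\Omega_j=\{2^j<v\le2^{j+1}\}$ and
$a_j=2^j\omega(\Omega_j)^{1/p}$. Lemma \ref{coercive} gives $\sum a_j^p\le CE$.
The embedding of $H^{N-k}$ into the Lorentz space $L^{p,2}$ \cite{ON} gives
$\sum a_j^2\le CE$. Let $\delta>0$. On the union of the $\Omega_j$ with
$a_j\le\delta$, the integral of $v^p$ is at most
$$
C\sum_{a_j\le\delta}a_j^p\le C\delta^{p-2}E.
$$
For every measurable set $\Omega$ we have $I1_\Omega\le C\omega(\Omega)^{1/2}$.
Hence $I$ applied to the remaining part of $v^{p/2}$ is at most
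$$
C\sum_{a_j>\delta}a_j^{p/2}\le C\delta^{-p/2}E.
$$
Choosing $\delta$ small proves \eqref{claim}.

Now write $\D u=w'+w''$ with $|w'|\le\mathsf e+f'$ and $|w''|\le f''$. Set
$u'=\bar u+P^{-1}\D^*w'$ and $u''=P^{-1}\D^*w''$, where $P$ is inverted on
functions of mean zero. Since $\D P^{-1}\D^*$ is an orthogonal projection,
$\|u'\|\le\|w'\|_{L^2}\le(1+\varepsilon)E^{1/2}$. The operator $P^{-1}\D^*$ has
order $-N$, so its kernel is $O(\mathrm{dist}^{-N})$. Hence $|u''|\le CIf''$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proof-A}

Let $\beta=2(n-1)!$. Beckner's inequality (\cite{Be}, \cite{CL}) states that
\begin{equation}\label{beckner}
\frac\beta n\log\int e^{nf}d\omega\le\|f\|^2+\beta\bar f,\qquad f\in H^N(\s^n),
\end{equation}
with equality iff $f-\phi_\kappa$ is constant for some $\kappa$. We call $\varphi$
{\em balanced} if $\int e^{n\varphi}d\omega=1$ and
$\int xe^{n\varphi}d\omega=0$. Then $\bar\varphi\le0$ by Jensen's inequality.

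The constant in \eqref{beckner} improves for balanced functions. This goes back
to Aubin \cite{Au}; see also \cite{CY95}. We include the argument since we need
to allow for a bounded perturbation.

\begin{lemm}\label{aubin}
There are constants $C_0>0$ and $\alpha<1$ such that every balanced $\varphi$ has
the following properties.
\begin{itemize}
\item[(i)] If $\varphi=\varphi'+\varphi''$ and $\int\varphi''d\omega=0$, then
$-\beta\bar\varphi\le\frac23\|\varphi'\|^2+\beta\|\varphi''\|_{L^\infty}+C_0$.
\item[(ii)] $-\beta\bar\varphi\le\alpha\|\varphi\|^2$.
\end{itemize}
\end{lemm}

\begin{proof}
Cover $\s^n$ by finitely many caps of radius $1/4$. One of them, say $\Omega_1$,
carries a definite part of the mass of $e^{n\varphi}d\omega$. Since the center of
mass is zero, so does the hemisphere $\Omega_2$ opposite to the center of
$\Omega_1$. Choose cut-off functions $0\le\chi_i\le1$ with disjoint supports and
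$\chi_i=1$ on $\Omega_i$. Only finitely many such pairs occur.

Write $\varphi'-\bar\varphi=f+h$, where $f$ is the part of degree at most $l$.
We have
$$
\|\chi_1h\|^2+\|\chi_2h\|^2\le\|h\|^2+C\|h\|_{H^N}\|h\|_{H^{N-1}}
\le\tfrac76\|\varphi'\|^2
$$
for a fixed large $l$. Moreover, $|f|\le C\|\varphi'\|$. Thus
$$
C^{-1}\le\int_{\Omega_i}e^{n\varphi}d\omega\le
e^{n(\bar\varphi+\|\varphi''\|_{L^\infty}+C\|\varphi'\|)}\int e^{n\chi_ih}d\omega.
$$
Apply \eqref{beckner} to $\chi_1h$ and $\chi_2h$ and add the results. We obtain
$$
-2\beta\bar\varphi\le\tfrac76\|\varphi'\|^2+C\|\varphi'\|
+2\beta\|\varphi''\|_{L^\infty}+C,
$$
and (i) follows.

If (ii) fails, there are balanced $\varphi_j$ with
$-\beta\bar\varphi_j>(1-1/j)\|\varphi_j\|^2$. They are non-zero, and by (i) they
are bounded in $H^N$. By \eqref{beckner}, the functions $e^{n\varphi_j}$ are
bounded in $L^2$. So a weak limit $\varphi$ of a subsequence is balanced, and
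along that subsequence
$$
-\beta\bar\varphi\ge\limsup\|\varphi_j\|^2\ge\|\varphi\|^2.
$$
The equality case of \eqref{beckner} gives $\varphi=\phi_\kappa$. Since $\varphi$
is balanced, it vanishes. Hence $\|\varphi_j\|\to0$.

Let $h_j=\varphi_j-\bar\varphi_j$. Expanding the exponential shows that the
component of $h_j$ of degree one is $O(\|h_j\|^2)$ and that
$$
-\beta\bar\varphi_j=\frac\beta n\log\int e^{nh_j}d\omega
=n!\int h_j^2\,d\omega+O(\|h_j\|^3).
$$
But $P\ge(n+1)!$ in degrees at least two. So the right-hand side is at most
$(\frac1{n+1}+o(1))\|\varphi_j\|^2$, which is a contradiction.
\end{proof}

We can now give the {\bf proof of Theorem \ref{A}}. Let
$\E=m^{-2}E(m\varphi)$. For fixed $\varphi$, formula \eqref{density} shows that
$\E=\|\varphi\|^2+O(m)$.

We first determine $\rho(m)$. Take a fixed $\varphi=\phi_\kappa\ne0$. Then
$F_m(\varphi)=0$ and $\|\varphi\|^2=-\beta\bar\varphi\ne0$. Hence Proposition
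\ref{expansion} and Lemma \ref{coercive} give $\rho(m)=c_n'\beta m^2(1+O(m))$.
For arbitrary $\varphi$, the same two results now yield
\begin{equation}\label{uniform}
\frac{F_m(\varphi)}{c_n'm^3}=(1+O(m))\,\E+(1+O(m))\,\beta\bar\varphi,
\end{equation}
where the error terms are {\em uniform in $\varphi$}.

Let $g=e^{2\varphi}g_0$ have the volume of $g_0$. After a conformal
diffeomorphism, which does not change the determinant, we may assume that
$\varphi$ is balanced (Hersch's lemma; see \cite{CY95}). We distinguish two cases.

Suppose that $\E\ge16C_0$. Apply Lemma \ref{split} to $u=m\varphi$ with
$(1+\varepsilon)^2=9/8$, and divide by $m$. This gives
$\varphi=\varphi'+\varphi''$ with $\|\varphi'\|^2\le\frac98\E$ and
$\|\varphi''\|_{L^\infty}\le Cm\E$. By Lemma \ref{aubin}/(i), for small $m$,
$$
-\beta\bar\varphi\le\left(\tfrac34+Cm+\tfrac1{16}\right)\E\le\tfrac78\E.
$$

Suppose that $\E\le16C_0$. Then $E(m\varphi)\le16C_0m^2$. By Lemma
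\ref{aubin}/(ii) and the last assertion of Lemma \ref{split}, we have
$-\beta\bar\varphi\le\frac{1+\alpha}{2}\E$ for small $m$.

In both cases, the bound on $m$ depends only on $n$. Since $c_n'$ has the sign
$(-1)^N$, equation \eqref{uniform} and Lemma \ref{coercive} give
\begin{equation}\label{stable}
(-1)^NF_m(\varphi)\ge C^{-1}m^3\|\varphi\|^2
\end{equation}
for all balanced $\varphi$ and all $0<m<2\gamma_n$, with a suitable
$\gamma_n>0$. The right-hand side vanishes only for $\varphi=0$. This proves the
inequality and its equality case.\hfill$\square$

\section{Proof of Theorem \ref{Q}}\label{proof-Q}

Both sides of \eqref{Q-form} depend only on the germ of the metric. So we may
assume that $g=e^{2\varphi}g_0$ on $\s^n$. By \eqref{uniform}, the polynomial
$m\mapsto F_m(\varphi)$ starts with
$$
\frac{c_n}{24}m^3\int_{\s^n}(\varphi P\varphi+2(n-1)!\varphi)\,dv_{g_0}.
$$
We differentiate in the direction $\psi$ and use
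$e^{n\varphi}Q_n(g)=P\varphi+(n-1)!$. By \eqref{polyakov} and Lemma \ref{poly},
$p(\gamma)=(2\gamma)^{-3}G_{2\gamma}(\varphi;\psi)$ is an even polynomial of
degree at most $n-2$, and
$$
p(0)=\frac{c_n}{12}\int\psi Q_n(g)\,dv_g.
$$
On the other hand, \eqref{local-zeta} and the Mellin transform give
$$
p(k)=-\frac{1}{4k^2(4\pi)^N}\int\psi a_n(P_{2k})\,dv_g,\qquad k=1,\dots,N.
$$
The $n$-th difference of $p$ vanishes, which means that
$$
\binom nNp(0)=2\sum_{k=1}^N(-1)^{k-1}\binom n{N+k}p(k).
$$
Since $\psi$ is arbitrary and $\binom nN(4\pi)^Nc_n=2(-1)^N/(N\cdot N!)$, this is
\eqref{Q-form}.\hfill$\square$

\section{Zeta values and Sobolev norms}\label{zeta}

Now let $n\ge2$ be arbitrary, let $0<m<2$, and let $A$ be as in Theorem \ref{C}.
We write $W=e^{-m\varphi}$ and $J=(1-\Delta_g)^{1/2}$, and we denote the norm of
$H^s$ by $\|\cdot\|_s$.

An integer $k\ge1$ is called {\em admissible} if $A$ is even or $n+km$ is not an
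odd integer. By assumption, $k=2$ is admissible. For admissible $k$ we set
$$
\ZZ_k(W)\st\T((WA)^k),\qquad
\T=\begin{cases}\res&\text{if $n+km$ is an even integer,}\\
\TR&\text{otherwise.}\end{cases}
$$
This is a homogeneous polynomial of degree $k$ in $W$.

For $W>0$, the number $\ZZ_k(W)$ is a spectral invariant of $H=W^{1/2}AW^{1/2}$.
Indeed, let $H_+$ arise from $H$ by replacing its finitely many non-positive
eigenvalues by $1$. By (T1), $\ZZ_k(W)=\T(H^k)$ is either $m$ times the residue,
or the value, of $\Tr(H^kH_+^{-s})$ at $s=0$.

\begin{prop}\label{leading}
Let $k\ge2$ be admissible, $\sigma=(n+km)/2$ and $0<\alpha<\min(m,1)$. Then, for
all real $W\in C^\infty(M)$,
\begin{equation}\label{lead}
\Big|\ZZ_k(W)-z_k\int_MW^{k-2}(J^\sigma W)^2dv_g\Big|
\le C\|W\|_{\f+m}^{k-2}\|W\|_\sigma\|W\|_{\sigma-\alpha},
\end{equation}
where $C$ does not depend on $W$ and
$$
z_k=\frac{k\,\Gamma(-\sigma)}{2(4\pi)^{n/2}\Gamma(\f+\sigma)}
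\sum_{l=1}^{k-1}t(lm)\,t((k-l)m),\qquad
t(a)=\frac{\Gamma((n+a)/2)}{\Gamma(-a/2)}.
$$
If $\sigma$ is an integer, $\Gamma(-\sigma)$ is to be replaced by
$2(-1)^\sigma/\sigma!$.
\end{prop}

\begin{proof}
We call a term negligible if it is bounded by the right-hand side of
\eqref{lead}. For a symbol $a(p)$, let $\oint a\,dp$ denote $\FP\int a\,dp$ if
$\T=\TR$, and $\int_{|p|=1}a_{-n}$ if $\T=\res$.

\smallskip
{\em Step 1: constant coefficients.} Let $a_1,\dots,a_k$ be classical symbols of
order $m$ on $\R^n$ which do not depend on $x$ and are even if $2\sigma$ is an odd
integer. Let $a_i^0$ be their leading terms, and let $W_i\in C_c^\infty(\R^n)$.
Fourier inversion gives
$$
\T(W_1a_1(D)\cdots W_ka_k(D))=(2\pi)^{-(k-1)n}
\int_{\xi_1+\dots+\xi_k=0}I(K)\prod_i\hat W_i(\xi_i),
$$
where
$$
I(K)=(2\pi)^{-n}\oint\prod_ia_i(p+K_i)\,dp,\qquad K_i=\xi_{i+1}+\dots+\xi_k.
$$
Define $I^0$ in the same way with the $a_i^0$. We claim that $I^0$ is homogeneous
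of degree $2\sigma$ and locally $\alpha$-H\"older continuous, and that
\begin{equation}\label{I-I0}
|I(K)-I^0(K)|\le CR^{2\sigma-\alpha},\qquad R=1+\max|K_i|.
\end{equation}

If $\T=\res$, then $I$ is a polynomial and $I^0$ is its part of top degree
$2\sigma$. So the claim is clear. If $\T=\TR$, the homogeneity follows from (T1).
For the other two assertions, we substitute $p=Rp'$ and split the integral at
$|p'|=2$. On $|p'|\le2$ we use that $a_i^0$ is $\alpha$-H\"older and that
$R^{-m}a_i(R\,\cdot)-a_i^0=O(R^{-\alpha})$ on bounded sets. On $|p'|\ge2$, the
points $p'+K_i/R$ lie outside the unit ball. There the $a_i^0$ are smooth, and
$R^{-m}a_i(R\,\cdot)-a_i^0$ is $O(R^{-1})$ in the space of classical symbols. This
proves the claim.

Let $s_1\ge s_2\ge s_3$ be the three largest of the numbers
$\langle\xi_i\rangle=(1+|\xi_i|^2)^{1/2}$, with $s_3=1$ if $k=2$. Since the
$\xi_i$ add up to zero, $s_1\le Cs_2$. For $a<b$ put
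$$
I_{ab}(\xi)=(2\pi)^{-n}\oint\prod_{a\le i<b}a_i^0(p+\xi)
\prod_{\text{other }i}a_i^0(p)\,dp.
$$
This function is homogeneous of degree $2\sigma$ and smooth off the origin. Let
$\theta_{ab}(\xi)$ be $|\xi|^{-\sigma}I_{ab}(\xi)$, cut off smoothly near $\xi=0$.

Suppose that $\xi_a$ and $\xi_b$ are the two largest frequencies. Up to errors
$O(s_3)$, we then have $\xi_a=-\xi_b$, $K_i=\xi_b$ for $a\le i<b$, and $K_i=0$ for
the other $i$. Hence the claim shows that
$I(K)-\langle\xi_a\rangle^\sigma\theta_{ab}(\xi_b)$ is
$O(s_1^{2\sigma-\alpha}s_3^\alpha)$. For every other pair,
$\langle\xi_a\rangle^\sigma\theta_{ab}(\xi_b)$ is $O(s_1^\sigma s_3^\sigma)$.
Therefore
$$
I(K)=\sum_{a<b}\langle\xi_a\rangle^\sigma\theta_{ab}(\xi_b)
+O(s_1^\sigma s_2^{\sigma-\alpha}s_3^\alpha).
$$
Let $|F|_\alpha=\int\langle\xi\rangle^\alpha|\hat F|\,d\xi$. Since $\alpha<m$, we
have $|F|_\alpha\le C\|F\|_{n/2+m}$. By Young's convolution inequality, the trace
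equals
\begin{equation}\label{main-term}
\sum_{a<b}\int\langle D\rangle^\sigma W_a\cdot\theta_{ab}(D)W_b
\prod_{i\ne a,b}W_i\,dx,
\end{equation}
up to an error of at most
$C\sum_{a\ne b}\|W_a\|_\sigma\|W_b\|_{\sigma-\alpha}\prod_{i\ne a,b}|W_i|_\alpha$.
The constant is bounded by a product of seminorms of the $a_i$.

\smallskip
{\em Step 2: variable coefficients.} Let the $a_i(x,\xi)$ have compact support in
$x$. Then $a_i(x,D)=(2\pi)^{-n}\int e^{iq\cdot x}\hat a_i(q,D)\,dq$, and all
seminorms of $\hat a_i(q,\cdot)$ decay rapidly in $q$. Apply Step 1 to the
functions $e^{iq_i\cdot x}W_i$. Moving the exponentials past
$\langle D\rangle^\sigma$ and $\theta_{ab}(D)$ produces operators of order
$\sigma-1$. All errors grow polynomially in the $q_i$, so we can integrate. By
multilinearity, \eqref{main-term} remains valid with $\theta_{ab}(x,D)$ formed from
the symbols $a_i^0(x,\cdot)$.

\smallskip
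{\em Step 3: the manifold.} By a fine partition of unity, $\ZZ_k(W)$ is a sum of
terms $\T(W_1A\cdots W_kA)$ with $W_i=\chi_iW$. It suffices to show that each of
them equals
\begin{equation}\label{localized}
z_k\int_M\chi_1\cdots\chi_k\,W^{k-2}(J^\sigma W)^2dv_g,
\end{equation}
up to negligible terms. Choose a chart around the support of each $\chi_i$. Use
the same chart for cyclically adjacent indices whose supports meet; this is
possible if the partition is fine enough. After inserting cut-off functions, we
are in the situation of Step 2.

If two adjacent supports are disjoint, the operator between them is smoothing.
Then all $\theta_{ab}$ vanish, and so does \eqref{localized}.

Otherwise there is one chart, and $a_i^0=|\xi|_g^m$ near the supports. We use the
convolution formula for Riesz kernels,
$$
(2\pi)^{-n}\FP\int|p|^{a}|p+\xi|^{b}dp
=\frac{\Gamma(-\sigma)\,t(a)t(b)}{(4\pi)^{n/2}\Gamma(\f+\sigma)}|\xi|^{2\sigma},
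\qquad2\sigma=n+a+b,
$$
or its residue if $\sigma$ is an integer. It shows that each $I_{ab}$ is a constant
multiple of $|\xi|_g^{2\sigma}\sqrt{\det g}$. There are $k-l$ pairs with $b-a=l$,
so these constants add up to $z_k$.

Finally, write $\langle D\rangle^\sigma=TJ^\sigma$ near the supports, with $T$ of
order zero. In \eqref{main-term} we move $T$ to the other factor. This requires
commuting its transpose with $F=\prod_{i\ne a,b}W_i$. The commutator of an operator
of order zero with $e^{iq\cdot x}$ has norm $O(1)$ on $L^2$, and norm
$O(\langle q\rangle)$ from $L^2$ to $H^1$. By interpolation and Fourier inversion,
its commutator with $F$ maps $L^2$ to $H^\alpha$ with norm $O(|F|_\alpha)$. Hence
that error is negligible. The lower-order terms and the commutators
$[J^\sigma,\chi_i]$ are negligible too. What remains is \eqref{localized}.
\end{proof}

\begin{lemm}\label{nonzero}
We have $z_2\ne0$, and $z_k\ne0$ for infinitely many admissible $k$.
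\end{lemm}

\begin{proof}
Write $t(a)=-\pi^{-1}\sin(\pi a/2)\,\Theta(a)$, where
$\Theta(a)=\Gamma((n+a)/2)\Gamma(1+a/2)$. Since $0<m<2$, we have $t(m)\ne0$ and
hence $z_2\ne0$.

Choose a sequence $k\to\infty$ along which $(k-2)m\to0$ in $\R/2\Z$. If $m$ is
rational, choose it with $(k-2)m\in2\Z$. These $k$ are admissible. Let
$T_l=\Theta(lm)\Theta((k-l)m)$. The summands $l=1$ and $l=k-1$ in $z_k$ are equal,
and their absolute value is at least $C^{-1}T_1$ for large $k$.

For fixed $l$, Stirling's formula gives $T_l/T_1=O(k^{-(l-1)m})$. Since $\Theta$
is log-convex, $T_l$ decreases for $l\le k/2$. Fix $l_0$ with $(l_0-1)m>1$. Then
$$
\sum_{l=2}^{k-2}T_l\le2\sum_{l=2}^{l_0-1}T_l+kT_{l_0}=o(T_1).
$$
So $z_k\ne0$ for all large $k$ in the sequence.
\end{proof}

\section{Proofs of Theorem \ref{B} and Theorem \ref{C}}\label{proof-B}

In this section, constants may depend on the common spectrum. By Weyl's law, it
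determines the volume $\int_MW^{-n/m}dv_g$.

\smallskip
We begin with the {\bf proof of Theorem \ref{C}/(i)}. Proposition \ref{leading}
for $k=2$, together with interpolation, gives
$$
\|W\|_{\f+m}^2\le C\big(|\ZZ_2(W)|+\|W\|_{L^1}^2\big).
$$
So $W$ is bounded in $H^{n/2+m}$, and in particular from above.

Since $0<m<2$, the integral $\int(1-\cos h\cdot\xi)^2|\xi|^{-n-2m}d\xi$ converges
and is a multiple of $|h|^{2m}$. In a fixed finite atlas, the Cauchy-Schwarz
inequality therefore gives
$$
|W(x+h)+W(x-h)-2W(x)|\le C|h|^m
$$
for $|h|\le r_0$. As $W>0$, it follows that $W(x+h)\le2W(x)+C|h|^m$. Hence
$$
C\ge\int_{|h|\le r_0}(2W(x)+C|h|^m)^{-n/m}dh.
$$
The integral tends to infinity as $W(x)\to0$. Thus $W\ge C^{-1}$.

Now let $k$ be admissible with $z_k\ne0$. Proposition \ref{leading} and the bounds
just obtained give
$$
\|W\|_\sigma^2\le C+C\|W\|_\sigma\|W\|_{\sigma-\alpha},\qquad\sigma=(n+km)/2.
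$$
By interpolation, $\|W\|_\sigma$ is bounded. By Lemma \ref{nonzero}, this holds for
arbitrarily large $\sigma$. So $\varphi=-\frac1m\log W$ is bounded in $C^\infty$.
The set in question is also closed, since the eigenvalues depend continuously on
$\varphi$ by the min-max principle. Hence it is compact.\hfill$\square$

\smallskip
For the {\bf proof of Theorem \ref{C}/(ii)}, note that $k=1$ is admissible and
that $n+m$ is not an even integer. So $\ZZ_1(W)=\TR(WA)$. Locally, $A$ is the sum
of $(-\Delta_{\R^n})^{m/2}$, multiplied by functions on both sides, and a smoothing
operator. The first summand does not contribute to the canonical trace, because
$\FP\int|p+q|^mdp=0$ for all $q$. Thus
$$
\ZZ_1(W)=\int_MW(x)\sum_{\kappa\in\Gamma,\,\kappa\ne1}k(x,\kappa x)\,dv_g(x).
$$
By \eqref{images}, the sum is a continuous function which has the sign of $c$
everywhere. Hence $\int_MW\,dv_g$ is bounded on $\mathcal I$, and part (i)
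applies.\hfill$\square$

\smallskip
It remains to give the {\bf proof of Theorem \ref{B}}. By Theorem \ref{C}/(i), it
suffices to bound $\bar W$ after a conformal diffeomorphism.

Pulling back the metric replaces $W$ by $e^{-m\phi_\kappa}W\circ\kappa$. By Fatou's
lemma, the mean of this function tends to infinity as $\kappa$ leaves the compact
subsets of the conformal group. So we may assume that the mean is minimal at
$\kappa=1$. Then \eqref{generator} gives $(n+m)\int x_iW\,d\omega=0$. In other
words, the component $W_1$ of degree one vanishes.

The quadratic form $\ZZ_2$ is invariant under this action, since it is a spectral
invariant on the open set of positive functions. It is non-zero by Proposition
\ref{leading} and Lemma \ref{nonzero}. By Lemma \ref{forms}, the number
$$
z=\mu_0\bar W^2+y^2,\qquad y^2=\sum_{l\ge2}\mu_l\int W_l^2\,d\omega,
$$
is determined by the spectrum. Here $\mu_l>0$ for $l\ge2$.

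The spherical harmonics of degree $l$ form a space of dimension
$d_l=(2l+n-1)(l+n-2)!/((n-1)!\,l!)$, and $\sup W_l^2\le d_l\int W_l^2d\omega$.
Hence $|W-\bar W|\le Ky$, where $K^2=\sum_{l\ge2}d_l/\mu_l$. This sum telescopes:
$$
\frac{d_l}{\mu_l}=\frac{S_l-S_{l+1}}{m(n-1)!},\qquad
S_l=\frac{\Gamma(l+n-1)\Gamma(l-m)}{\Gamma(l)\Gamma(l+n+m-1)}\sim l^{-2m}.
$$
We obtain
$$
K^2=\frac{n\,\Gamma(2-m)}{m\,\Gamma(n+m+1)},\qquad
-\mu_0K^2=\frac{n(1-m)}{n+m}<1.
$$
Since the volume is fixed, $\min W\le C$. Therefore
$$
\bar W\le C+Ky=C+\Big(K^2z+\frac{n(1-m)}{n+m}\bar W^2\Big)^{1/2},
$$
and $\bar W$ is bounded.\hfill$\square$

\section{Further results, comments and open problems}\label{open}

\subsection{A Polyakov formula without correction terms}

We form the determinant of $P_{2k}$ with the absolute values of its non-zero
eigenvalues.

\begin{corr}\label{product}
Let $(M^n,g)$ be closed and locally conformally flat, with $n=2N$. Assume that
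$\ker P_{2k}=0$ for $k<N$ and that $\ker P_n$ consists of the constants. If
$\hat g=e^{2\varphi}g$ has the volume of $g$, then
\begin{multline*}
\sum_{k=1}^N\frac{(-1)^{N-k+1}}{k^3}\binom n{N+k}
\log\frac{\det|P_{2k}(\hat g)|}{\det|P_{2k}(g)|}\\
=\frac{1}{3N\cdot N!\,(4\pi)^N}\int_M\varphi\,
(Q_n(g)\,dv_g+Q_n(\hat g)\,dv_{\hat g}).
\end{multline*}
For $g=g_0$ on $\s^n$, both sides are non-negative, and they vanish iff
$\hat g=\kappa^*(g_0)$.
\end{corr}

\begin{proof}
Along paths of constant volume, the variation of $\log\det|P_{2k}|$ in the
direction $\psi$ is $-2k(4\pi)^{-N}\int\psi a_n(P_{2k})\,dv$ (see \cite{B95}). The
variation of the integral on the right-hand side is $2\int\psi Q_n\,dv$. Apply
Theorem \ref{Q}, and then \eqref{beckner}.
\end{proof}

D\'iaz \cite{D} derived the coefficient of the $Q$-curvature term for each single
$P_{2k}$, as a polynomial in $k$, from a heuristic holographic argument. Corollary
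\ref{product} specifies a combination in which all remaining local terms cancel.

\subsection{The range of $\gamma$}

For $n=2$, Lemma \ref{poly} and \eqref{uniform} show that $\gamma^{-3}F_{2\gamma}$
does not depend on $\gamma$. So Theorem \ref{A} holds for $0<\gamma<1$. For $n=4$,
the same functional is affine in $\gamma^2$. It is non-negative at fixed volume for
$\gamma=0$ by \eqref{beckner} and for $\gamma=1$ by \cite{BCY}. Hence the inequality
holds for $0<\gamma\le1$. We do not know whether $\gamma_n$ can be chosen
independently of $n$. The Dirichlet-to-Neumann case $\gamma=1/2$ would be of
particular interest.

\subsection{The invariant $\ZZ_2$}

On the sphere, Lemma \ref{forms} identifies $\ZZ_2$ with a multiple of the
quadratic form of the intertwining operator of order $n+4\gamma$. That form is the
subject of the reverse Sobolev inequalities of Frank, K\"onig and Tang \cite{FKT},
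which thus acquire a spectral meaning. The constant $z_2$ contains the factor
$\Gamma(-\gamma)^{-2}$ and vanishes for integral $\gamma$. This is why the method
needs a non-local operator.

\subsection{General conformal classes}

If $\ZZ_1$ is defined, it is the integral of $W$ against a fixed density. The
proof of Theorem \ref{C}/(ii) applies whenever that density has a strict sign. It
would be interesting to find geometric conditions on a Poincar\'e-Einstein metric
which imply this property.

\begin{thebibliography}{OPS88b}

\bibitem[A79]{Au}
T.~Aubin, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un
th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la
courbure scalaire, {\em J. Funct. Anal.} {\bf 32} (1979), 148--174.
\bibitem[Be93]{Be}
W.~Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger
inequality, {\em Ann. of Math.} {\bf 138} (1993), 213--242.
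\bibitem[B95]{B95}
T.~Branson, Sharp inequalities, the functional determinant, and the complementary
series, {\em Trans. AMS} {\bf 347} (1995), 3671--3742.
\bibitem[B97]{B97}
T.~Branson, Spectral theory of invariant operators, sharp inequalities, and
representation theory, {\em Rend. Circ. Mat. Palermo (2) Suppl.} {\bf 46} (1997),
29--54.
\bibitem[BCY92]{BCY}
T.~Branson, S.-Y.~A.~Chang and P.~Yang, Estimates and extremals for zeta function
determinants on four-manifolds, {\em Comm. Math. Phys.} {\bf 149} (1992),
241--262.
\bibitem[BOO96]{BOO}
T.~Branson, G.~\'Olafsson and B.~{\O}rsted, Spectrum generating operators and
intertwining operators for representations induced from a maximal parabolic
subgroup, {\em J. Funct. Anal.} {\bf 135} (1996), 163--205.
\bibitem[BPY89]{BPY}
R.~Brooks, P.~Perry and P.~Yang, Isospectral sets of conformally equivalent
metrics, {\em Duke Math. J.} {\bf 58} (1989), 131--150.
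\bibitem[CL92]{CL}
E.~Carlen and M.~Loss, Competing symmetries, the logarithmic HLS inequality and
Onofri's inequality on $S^n$, {\em Geom. Funct. Anal.} {\bf 2} (1992), 90--104.
\bibitem[CY90]{CY90}
S.-Y.~A.~Chang and P.~Yang, Isospectral conformal metrics on 3-manifolds, {\em J.
Amer. Math. Soc.} {\bf 3} (1990), 117--145.
\bibitem[CY95]{CY95}
S.-Y.~A.~Chang and P.~Yang, Extremal metrics of zeta function determinants on
4-manifolds, {\em Ann. of Math.} {\bf 142} (1995), 171--212.
\bibitem[C94]{C}
A.~Connes, {\em Noncommutative Geometry}, Academic Press, 1994.
\bibitem[D08]{D}
D.~E.~D\'iaz, Polyakov formulas for GJMS operators from AdS/CFT.
\url{arXiv:0803.0571}
\bibitem[E93]{E}
J.~Edward, Pre-compactness of isospectral sets for the Neumann operator on planar
domains, {\em Comm. Partial Differential Equations} {\bf 18} (1993), 1249--1270.
\bibitem[FKT22]{FKT}
R.~L.~Frank, T.~K\"onig and H.~Tang, Reverse conformally invariant Sobolev
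inequalities on the sphere, {\em J. Funct. Anal.} {\bf 282} (2022), 109339.
\bibitem[GZ03]{GZ}
C.~R.~Graham and M.~Zworski, Scattering matrix in conformal geometry, {\em Invent.
Math.} {\bf 152} (2003), 89--118.
\bibitem[G05]{Gr}
G.~Grubb, A resolvent approach to traces and zeta Laurent expansions, {\em Contemp.
Math.} {\bf 366} (2005), 67--93.
\bibitem[JW26]{JW}
Y.~Jin and Z.~Wang, The Steklov determinant and compactness of isospectral planar
domains. \url{arXiv:2608.22330}
\bibitem[JS18]{JS}
A.~Jollivet and V.~Sharafutdinov, Steklov zeta-invariants and a compactness theorem
for isospectral families of planar domains, {\em J. Funct. Anal.} {\bf 275} (2018),
1712--1755.
\bibitem[JSB00]{JSB}
M.~Joshi and A.~S\'a Barreto, Inverse scattering on asymptotically hyperbolic
manifolds, {\em Acta Math.} {\bf 184} (2000), 41--86.
\bibitem[J14]{J}
A.~Juhl, Heat kernel expansions, ambient metrics and conformal invariants.
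\url{arXiv:1411.7851}
\bibitem[KV95]{KV}
M.~Kontsevich and S.~Vishik, Geometry of determinants of elliptic operators, {\em
Progr. Math.} {\bf 131}, Birkh\"auser (1995), 173--197.
\bibitem[LWZ26]{LWZ}
Y.~Li, Y.~Wu and J.~Zhou, Shortest closed geodesics on three-dimensional
isospectral manifolds. \url{arXiv:2609.28380}
\bibitem[M02]{M}
C.~Morpurgo, Sharp inequalities for functional integrals and traces of conformally
invariant operators, {\em Duke Math. J.} {\bf 114} (2002), 477--553.
\bibitem[Ok95]{Ok}
K.~Okikiolu, The Campbell-Hausdorff theorem for elliptic operators and a related
trace formula, {\em Duke Math. J.} {\bf 79} (1995), 687--722.
\bibitem[ON63]{ON}
R.~O'Neil, Convolution operators and $L(p,q)$ spaces, {\em Duke Math. J.} {\bf 30}
(1963), 129--142.
\bibitem[On82]{On}
E.~Onofri, On the positivity of the effective action in a theory of random
surfaces, {\em Comm. Math. Phys.} {\bf 86} (1982), 321--326.
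\bibitem[OPS88a]{OPSa}
B.~Osgood, R.~Phillips and P.~Sarnak, Extremals of determinants of Laplacians, {\em
J. Funct. Anal.} {\bf 80} (1988), 148--211.
\bibitem[OPS88b]{OPSb}
B.~Osgood, R.~Phillips and P.~Sarnak, Compact isospectral sets of surfaces, {\em J.
Funct. Anal.} {\bf 80} (1988), 212--234.
\bibitem[PR05]{PR}
S.~Paycha and S.~Rosenberg, Conformal anomalies via canonical traces.
\url{arXiv:math/0508290}
\bibitem[PS07]{PS}
S.~Paycha and S.~Scott, A Laurent expansion for regularized integrals of
holomorphic symbols, {\em Geom. Funct. Anal.} {\bf 17} (2007), 491--536.
\bibitem[SY88]{SY}
R.~Schoen and S.-T.~Yau, Conformally flat manifolds, Kleinian groups and scalar
curvature, {\em Invent. Math.} {\bf 92} (1988), 47--71.
\bibitem[U04]{U}
W.~J.~Ugalde, A construction of critical GJMS operators using Wodzicki's residue.
\url{arXiv:math/0403392}
\bibitem[WY26]{WY}
Z.~Wang and H.~Yun, Steklov spectral uniqueness of geodesic balls in 3-dimensional
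space forms via Guillemin-Wodzicki residues. \url{arXiv:2608.11874}

\end{thebibliography}
\end{document}
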